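\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Quantum cavitation in solutions of $^3$He in $^4$He: finite tunnelling exponent at the spinodal and first-order crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cavitation in $^3$He-$^4$He mixtures near the spinodal pressure $P_{sp}$, treating $^3$He as a collisionless Fermi liquid. For the resulting long-wavelength action we prove that the zero-temperature tunnelling exponent does not vanish with the barrier. It tends to $s_0G$, where $G$ depends only on static properties and $s_0$ is a universal number between 36.7 and 63.8. The quantum-to-thermal crossover temperature vanishes as $(P-P_{sp})^{3/2}$, instead of linearly, and we bound its amplitude within a factor 1.75. The crossover is of first order, and in the spinodal limit it lies at least 26\% above the temperature given by the small-oscillation criterion.
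\end{abstract}

\maketitle

Experiments with focused ultrasound indicate that, at low temperature, bubbles nucleate in stretched superfluid $^4$He by quantum tunnelling \cite{exp}. Calculations place the crossover from thermal activation near 200 mK, at a pressure close to the spinodal \cite{pure}. Jezek, Guilleumas, Pi and Barranco \cite{jez} extended the theory to $^3$He concentrations $x$ up to 5\%, and obtained less than 50 mK for $x>2\%$ (see also \cite{rev}). Their calculation rests on two assumptions. Both isotopes move as perfect irrotational fluids, and the crossover occurs at the temperature $T^*$ at which the critical bubble becomes unstable against small oscillations in imaginary time. For perfect fluids the tunnelling exponent vanishes at the spinodal, as Lifshitz and Kagan showed \cite{lk}.

Later work has gone beyond the first assumption in related systems. For pure $^3$He, a phenomenological viscosity \cite{visc} and a single relaxation time \cite{bdo} have been considered, and Caupin, Balibar and Maris \cite{cbm} have argued that the zero-sound stiffness might suppress the quantum regime altogether. Closest to our problem is the study of cold boson-fermion mixtures by Solenov and Mozyrsky \cite{sm}. They derived the Landau-damping term of the action and introduced it, also near the spinodal, as a correction to the perfect-fluid action. Neither that term nor its power counting \cite{hertz} is new here. We know of no work, however, that controls the least action where damping dominates, or that finds the order of the crossover there.

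In this work we remove both assumptions in the spinodal region. We obtain a lower bound on the action of every tunnelling solution at every temperature, the limit of the exponent at the spinodal, and the law obeyed by the true crossover temperature $T_c$, which turns out to differ from $T^*$. The mechanism that separates $T_c$ from $T^*$ is the one found by Habib, Mottola and Tinyakov in relativistic models with softly broken scale invariance \cite{hmt}.

The method has two parts. We derive an effective action from Landau's theory of the mixture by the usual expansion in amplitude and gradients. We then analyse that action by means of inequalities, with no further approximation and without assuming spherical symmetry.

Let us recall that the cavitation rate per unit volume is
\begin{equation}
J=J_0\,e^{-S(T)},
\end{equation}
where $\hbar S$ is the least imaginary-time action among the nontrivial solutions of period $\hbar/T$ (we set $k_B=1$). The static critical bubble gives $\Delta\Omega/T$, with $\Delta\Omega$ the barrier height. By definition, $T_c$ is the temperature below which $S<\Delta\Omega/T$. It equals $T^*$ if the crossover is smooth, but it can be higher \cite{chu}.

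Let $\omega_{qq'}$ and $\omega_{qq'q''}$ be the derivatives of the bulk grand potential density with respect to the particle densities $\rho_q$ ($q=3,4$), and let $\frac12\sum\lambda_{qq'}\nabla\rho_q\cdot\nabla\rho_{q'}$ be the gradient energy. At the spinodal the lower eigenvalue $\epsilon$ of $\omega_{qq'}$ vanishes. Call its unit eigenvector $(e_3,e_4)$. For $\delta\rho_q=e_q\phi$ the excess grand potential is
\begin{equation}
\Omega[\phi]=\int d^3r\left[\frac{\epsilon}{2}\phi^2+\frac{\lambda}{2}(\nabla\phi)^2-\frac b3\phi^3\right],
\label{static}
\end{equation}
with $\lambda=\sum\lambda_{qq'}e_qe_{q'}$ and $b=-\frac12\sum\omega_{qq'q''}e_qe_{q'}e_{q''}$. For $\phi\sim\epsilon$ and wave numbers $k\sim\epsilon^{1/2}$ the three terms are of order $\epsilon^3$, while the stiff eigenvector contributes at order $\epsilon^4$.

We keep $x>0$ fixed and consider a generic spinodal point, where $\lambda>0$, $b\neq0$, and $\epsilon$ has a simple zero as a function of the total density $\rho$. Since $^3$He accumulates where $^4$He is depleted, $e_3e_4<0$. Thus $(\rho_3,\rho_4)$ is not the null vector, and $dP/d\rho=\rho^{-1}\sum\omega_{qq'}\rho_q\rho_{q'}$ stays positive. It follows that $\epsilon\propto P-P_{sp}$, in contrast with the square root found in a pure liquid.

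We now turn to the dynamics. Consider a perturbation proportional to $e^{i\vec k\cdot\vec r+\nu t}$ with $\nu>0$, and let $z$ be the cosine of the angle between $\vec k$ and the momentum of a $^3$He quasiparticle. The displacement $\psi(z)$ of the Fermi surface, in energy units, obeys the collisionless kinetic equation \cite{bp}
\begin{equation}
(y+iz)\,\psi=-iz\,\chi(z),\qquad y=\nu/(kv_F).
\label{kin}
\end{equation}
The shift of the quasiparticle energy, $\chi=\chi_0+\chi_1z$, contains the Landau parameters $F_0$ and $F_1$ and the coupling to the density and velocity of $^4$He. With brackets denoting averages over $z$, we have $\delta\rho_3=N_F\langle\psi\rangle$ and $\delta\mu_3=\langle\psi+\chi\rangle$, where $N_F=m^*k_F/\pi^2\hbar^2$.

The solution of Eq.~(\ref{kin}) is $\psi=-\chi_1z-(\chi_0+iy\chi_1)\,iz/(y+iz)$. Its even part is proportional to $z^2/(z^2+y^2)$, so that $3\langle z^2\psi\rangle=(1+\sigma)\langle\psi\rangle$, with
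\begin{equation}
\sigma(y)=\frac1{\Lambda}-1-3y^2,\qquad
\Lambda=\left\langle\frac{z^2}{z^2+y^2}\right\rangle=1-y\,{\rm arccot}\,y .
\end{equation}
The first moment of Eq.~(\ref{kin}) then reads $y\langle z\psi\rangle=-\frac i3(\delta\mu_3+\sigma\,\delta\rho_3/N_F)$. This is the Euler equation of $^3$He with $\sigma\,\delta\rho_3/N_F$ added to its chemical potential. The continuity equations and the superfluid equation are unchanged.

The quadratic part of the action is the inverse response function at the Matsubara frequencies, $\nu=|\nu_n|$ \cite{cl}. Along $(e_3,e_4)$ it is therefore $\epsilon+\lambda k^2+K(|\nu_n|/k)$, where
\begin{equation}
K(v)=Mv^2+\frac{e_3^2}{N_F}\,\sigma(v/v_F)
\label{kernel}
\end{equation}
and $M$ is the inertia of the two-fluid motion. The dynamics of Ref.~\cite{jez} corresponds to $\sigma=0$ and $M=\sum m_qe_q^2/\rho_q$.

We need two properties of $\sigma$. First, it increases from $\sigma(0)=0$, because the Schwarz inequality gives $d\Lambda^{-1}/d(y^2)=\Lambda^{-2}\langle z^2/(z^2+y^2)^2\rangle\ge3$. Second,
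\begin{equation}
\frac\pi2y-2y^2\le\sigma(y)\le\frac\pi2y .
\label{sig}
\end{equation}
To see this, put $Y=\pi/2+cy$. The difference $\Lambda^{-1}-1-yY$ has the sign of ${\rm arccot}\,y-Y/(1+yY)$. This function vanishes at $y=0$ and at infinity, and its derivative has the sign of $(Y-y)^2-(c+1)(1+y^2)$. For $c=1$ the latter is $\pi^2/4-2-2y^2$, first positive and then negative. For $c=3$ it is $\pi^2/4-4+2\pi y$, first negative and then positive. These two cases give the two sides of Eq.~(\ref{sig}). Consequently,
\begin{equation}
\Gamma v+M'v^2\le K(v)\le\Gamma v+Mv^2,\qquad
\Gamma=\frac{\pi^3\hbar e_3^2}{2k_F^2},\qquad
M'=M-\frac{2m^*e_3^2}{3\rho_3}.
\end{equation}
The two isotopes move in opposite directions, so the mutual drag makes $M\ge m_ie_3^2/\rho_3$, where $m_i=m^*/(1+F_1/3)$ is the inertial mass of a quasiparticle \cite{bp}. Thus $M'>0$ if $F_1<3/2$. We assume this, since $F_1$ is small in dilute solutions.

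The damping coefficient $\Gamma$ is not changed by higher Landau parameters. Indeed, for any $\chi(z)$, Eq.~(\ref{kin}) gives $\psi+\chi=y\chi/(y+iz)$. In the static limit $\chi=-\psi$ is isotropic, so to first order in $y$ one has $\delta\mu_3=-\frac\pi2y\langle\psi\rangle$, as before. For weak coupling, $\Gamma$ agrees with the coefficient of Ref.~\cite{sm} once the two spin states are counted.

The damping term is comparable to $\epsilon$ when $\nu\sim\epsilon^{3/2}$, that is, when $y\sim\epsilon$. The cubic vertex may then be taken to be static. The relevant temperatures are also of order $\epsilon^{3/2}$. Hence the collision rate, of order $T^2$, is negligible against $kv_F$, and the thermal shift of the spinodal is negligible against $\epsilon$.

We write $\phi=(\epsilon/b)u$ and measure lengths in units of $(\lambda/\epsilon)^{1/2}$ and times in units of $\hbar/T_0$. The parameters that remain are
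\begin{equation}
T_0=\frac{2k_F^2\,\epsilon^{3/2}}{\pi^3e_3^2\,\lambda^{1/2}},\qquad
G=\frac{\pi^3e_3^2\lambda^2}{2k_F^2b^2},\qquad
\eta=\frac{M\epsilon}{\Gamma^2},\qquad \eta'=\frac{M'\epsilon}{\Gamma^2}.
\label{units}
\end{equation}
The spinodal limit is $\eta\to0$, and $G$ stays finite in it. With $\beta=T_0/T$, $\nu_n=2\pi n/\beta$ and $u=\sum_nu_n(\vec r)e^{i\nu_n\tau}$, the action in units of $\hbar$ is
\begin{equation}
G\left(\frac Q2-\frac C3\right),\qquad
C=\int_0^\beta d\tau\int d^3r\,u^3,\qquad Q=\beta\sum_nQ_n,
\label{action}
\end{equation}
\begin{equation}
Q_n=\int\frac{d^3k}{(2\pi)^3}\left[1+k^2+{\cal K}(|\nu_n|/k)\right]|\hat u_n(\vec k)|^2 ,
\label{Qn}
\end{equation}
where ${\cal K}(v)=K(\epsilon v/\Gamma)/\epsilon$. Let $N$, $A$, $D$ and $W$ be the forms obtained from $Q$ by replacing the square bracket with $1$, $k^2$, $|\nu_n|/k$ and $\nu_n^2/k^2$, respectively. Then
\begin{equation}
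N+A+D+\eta'W\le Q\le N+A+D+\eta W .
\label{sandwich}
\end{equation}
All the bounds below are exact statements about the action (\ref{action}).

A solution of the equation of motion has $Q=C$, so its action can be written as $GQ^3/6C^2$. Conversely, a minimizer of this quotient is a solution after multiplication by a constant. Therefore
\begin{equation}
S(T)=G\,s(\beta),\qquad s(\beta)=\inf_u\frac{Q^3}{6C^2},
\label{var}
\end{equation}
provided that the infimum is attained.

For $\eta>0$ and $\beta\le\infty$ it is attained, by a standard argument which also shows that minimizing sequences have convergent subsequences, up to translations. The bracket in Eq.~(\ref{Qn}) exceeds a multiple of $1+k^2+|\nu|$. By the Hausdorff-Young and H\"older inequalities, $Q$ then controls the $L^p$ norms for $2\le p<10/3$, and the embedding is locally compact. Take a minimizing sequence $u_j$ with $C=1$. The part of $u_j$ with large $k^2+|\nu|$ is uniformly small in $L^2$, and hence in $L^3$. The remaining part is bounded in $L^2$ and not small in $L^3$, so its maximum modulus does not tend to zero. After translations, a subsequence thus converges weakly and almost everywhere to some $u\ne0$. Put $r_j=u_j-u$. Then $(Q[u]+Q[r_j])^{3/2}\to\sqrt{6s}$, while the Brezis-Lieb lemma \cite{bl} gives
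\begin{equation}
1=C[u]+C[r_j]+o(1)\le\frac{Q[u]^{3/2}+Q[r_j]^{3/2}}{\sqrt{6s}}+o(1).
\end{equation}
These relations are compatible only if $Q[r_j]\to0$.

Among static functions the minimizer is the critical bubble $U(r)$, the unique positive radial decaying solution of $-\nabla^2U+U=U^2$ \cite{kwong}. Its quotient is $\beta E$, with $E=\frac16\int U^3d^3r=43.66$ \cite{bdo}, and $\Delta\Omega=GET_0$. Now regard a general $u$ as a function of $\tau/\beta$. Then $Q^3/6\beta C^2$ depends on $\beta$ only through the increasing function ${\cal K}$, so $s(\beta)/\beta$ is nonincreasing. There is thus a single threshold $\beta_c=T_0/T_c$, with $s=\beta E$ for $\beta\le\beta_c$ and $s<\beta E$ for $\beta>\beta_c$.

Our first result is that, for every temperature and every $\eta$,
\begin{equation}
S(T)\ge\min\left\{\frac{\Delta\Omega}{T},\ \kappa s_1G\right\},\qquad
s_1=\frac{32\pi^3}{27}=36.74\ldots,\qquad \kappa=1+2\sqrt{\eta'} .
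\label{lower}
\end{equation}
The proof combines two known sharp inequalities. One is the Hausdorff-Young inequality with Beckner's constant \cite{beck1}, which in three dimensions reads $\|f\|_3^2\le\frac34\|\hat f\|_{3/2}^2$, with the measure $d^3k/(2\pi)^3$. Followed by H\"older's inequality, as in Ref.~\cite{nas}, it gives for any positive weight $a(k)$
\begin{equation}
\|f\|_3^2\le\frac34\left[\int\frac{d^3k}{(2\pi)^3}\,a^{-3}\right]^{1/3}\int\frac{d^3k}{(2\pi)^3}\,a\,|\hat f|^2 .
\label{hy}
\end{equation}
The other is the Sobolev inequality on the circle \cite{beck2}. For $h=\sum h_ne^{in\vartheta}$,
\begin{equation}
\left[\int_0^{2\pi}\frac{d\vartheta}{2\pi}|h|^3\right]^{2/3}\le\sum_n\gamma_{|n|}|h_n|^2,\qquad
\gamma_0=1,\qquad \frac{\gamma_{n+1}}{\gamma_n}=\frac{3n+2}{3n+1}.
\label{circle}
\end{equation}
Since $\gamma_1=2$ and $(n+1)(3n+1)^3-n(3n+2)^3=2n+1>0$, one has $\gamma_n\le2n^{1/3}$ for $n\ge1$.

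Choose $h_n=\|u_n\|_3$. For $n\ne0$, the inequality $1+{\cal K}(v)\ge1+v+\eta'v^2\ge\kappa v$ allows us to take $a=k^2+\kappa|\nu_n|/k$. The integral in brackets in Eq.~(\ref{hy}) is then $1/(12\pi^2\kappa|\nu_n|)$, so that
\begin{equation}
Q_n\ge\frac43\left(\frac{24\pi^3\kappa|n|}{\beta}\right)^{1/3}h_n^2
\ge\left(\frac{6\kappa s_1}{\beta}\right)^{1/3}\gamma_{|n|}h_n^2 .
\end{equation}
For $n=0$, the minimizing property of $U$, applied to $|u_0|$, gives $Q_0\ge(6E)^{1/3}h_0^2$. On the other hand, H\"older's inequality in space and Eq.~(\ref{circle}) yield
\begin{equation}
|C|\le\beta\sum_{n+n'+n''=0}h_nh_{n'}h_{n''}\le\beta\Big(\sum_n\gamma_{|n|}h_n^2\Big)^{3/2}.
\end{equation}
Hence $Q^3/6C^2\ge\min\{\beta E,\kappa s_1\}$, which is Eq.~(\ref{lower}). The case $T=0$ follows by repeating a rapidly decreasing function periodically and letting $\beta\to\infty$. We also note that Eq.~(\ref{hy}) with $a=1+k^2$ gives $E\ge1024\pi/81>39.7$.

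We next take the spinodal limit. Let $\bar s(\beta)$ and $\bar\beta_c$ be the infimum and the threshold for $Q=N+A+D$. The bound just proved holds for $\bar s$ with $\kappa=1$. By Eq.~(\ref{sandwich}), $s\ge\bar s$. Inserting a fixed smooth, rapidly decreasing trial function shows that $s(\beta)\to\bar s(\beta)$ as $\eta\to0$. The first fact gives $\beta_c\ge\bar\beta_c$, and the second then gives $\beta_c\to\bar\beta_c$.

On the infinite time axis, the transformation
\begin{equation}
u\to R^{-2}u(\vec r/R,\tau/R^3)
\label{scale}
\end{equation}
leaves $A$, $D$ and $C$ unchanged, and multiplies $N$ by $R^2$ and $W$ by $R^{-2}$. Letting $R\to0$, we find that $\bar s(\infty)$ equals the pure number
\begin{equation}
s_0=\inf_u\frac{(A+D)^3}{6C^2}\qquad(\beta=\infty).
\end{equation}
The contracted function can also be repeated with any finite period $\beta$. Its frequency sums are then Riemann sums of mesh $2\pi R^3/\beta$ for the original integrals. Therefore
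\begin{equation}
\min\{\beta E,s_1\}\le\bar s(\beta)\le s_0\quad\hbox{for all }\beta,\qquad
s_1\le\bar\beta_cE\le s_0 .
\label{window}
\end{equation}

It remains to bound $s_0$ from above. For any trial function at $T=0$, the best choice of $R$ in Eq.~(\ref{scale}) gives $Q\le A+D'$, with $D'=D+2\sqrt{\eta NW}$. A dilation of time alone multiplies $A$ and $C$ by a common factor and leaves $D'$ unchanged. Optimizing that factor, we get
\begin{equation}
s(\infty)\le\frac{9A^2}{8C^2}\left(D+2\sqrt{\eta NW}\right).
\label{trial}
\end{equation}
We take
\begin{equation}
u=e^{-r^2}l_1(\tau)+e^{-r^2/4}\,l_7(\tau),\qquad l_t(\tau)=\frac{t}{t^2+\tau^2}.
\end{equation}
The matrix elements of $1$, $k^2$, $k^{-1}$ and $k^{-2}$ between $e^{-ar^2}$ and $e^{-a'r^2}$ are, with $\alpha=a+a'$,
\begin{equation}
\frac{\pi^{3/2}}{\alpha^{3/2}},\qquad \frac{6\pi^{3/2}aa'}{\alpha^{5/2}},\qquad
\frac{\pi}{\alpha\sqrt{aa'}},\qquad \frac{\pi^{3/2}}{2aa'\sqrt\alpha}.
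\end{equation}
That of $|\nu|^m$ between $l_t$ and $l_{t'}$ is $\pi\,m!/(t+t')^{m+1}$, and
\begin{equation}
\int d\tau\,l_tl_{t'}l_{t''}=\frac{\pi(t+t'+t'')}{(t+t')(t'+t'')(t''+t)} .
\end{equation}
The first term of $u$ alone, labelled by the index 1, gives $9A_1^2D_1/8C_1^2=243\pi^2/32$ and $N_1W_1=\pi D_1^2$. For the complete function,
\begin{align}
A/A_1&=1+\tfrac18(8/5)^{5/2}+2/7=1.6905,\nonumber\\
D/D_1&=1+2/5+16/49=1.7265,\nonumber\\
N/N_1&=1+\tfrac12(8/5)^{3/2}+8/7=3.1548,\\
W/W_1&=1+\tfrac18(8/5)^{1/2}+32/343=1.2514,\nonumber\\
C/C_1&=1+\sqrt3/2+15\sqrt2/56+8/49=2.4081.\nonumber
\end{align}
Equations (\ref{lower}) and (\ref{trial}) now give, for every $\eta$,
\begin{equation}
36.7\,(1+2\sqrt{\eta'})\le S(0)/G\le63.8\,(1+4.1\sqrt\eta).
\label{zero}
\end{equation}
Together with Eq.~(\ref{window}), this establishes our second result. As $P\to P_{sp}$,
\begin{equation}
S(0)\to s_0G,\qquad 36.7<s_0<63.8,
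\label{floor}
\end{equation}
\begin{equation}
T_c\simeq\theta\,T_0\propto(P-P_{sp})^{3/2},\qquad 0.68<\theta<1.19,
\label{tc}
\end{equation}
where $\theta=1/\bar\beta_c$ is universal. Both laws involve only quantities that a static density functional provides. For perfect fluids, the same rescaling with $K=Mv^2$ gives $S(0)\propto(P-P_{sp})^{1/2}$ and $T^*\propto P-P_{sp}$. That description therefore overestimates the crossover temperature by a factor which diverges at the spinodal.

Let us now compare $T_c$ with the small-oscillation temperature $T^*$ of the same damped action. Write $(f,g)=\int fg\,d^3r$ and define
\begin{equation}
L=-\nabla^2+1-2U,\qquad B(f,g)=-(f,Lg),\qquad
w=\sup_f\frac{B(f,f)}{(f,k^{-1}f)} .
\end{equation}
The second variation about $U$ in the $n$th harmonic is $L+{\cal K}(|\nu_n|/k)\ge(|\nu_n|-w)/k$. Hence $T^*\le wT_0/2\pi$. We shall prove, without solving for $U$, that
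\begin{equation}
w<3.39,\qquad\hbox{so that}\qquad T^*<0.54\,T_0\quad\hbox{for every }\eta .
\label{tstar}
\end{equation}

Put $I=\int U^3$ and $I_p=I^{-1}\int U^p$. Integrating the equation for $U$, and multiplying it by $rU'$ and by powers of $U$, one finds
\begin{equation}
I_1=I_2=\frac12,\qquad p\int U^{p-1}(\nabla U)^2=I\,(I_{p+2}-I_{p+1}).
\label{moments}
\end{equation}
Moreover, $LU=-U^2$, and $LZ=-2U$ for $Z=2U+rU'$. Because $U$ minimizes the static quotient, $B(f,f)\le0$ whenever $(f,U^2)=0$, so $B$ has only one positive direction. These facts are familiar from the stability theory of solitons \cite{wein}. The matrix of $B/I$ on the functions $Z$, $U$, $U^2$ is
\begin{equation}
\begin{pmatrix}1/2&1&2\\ 1&1&I_4\\ 2&I_4&X\end{pmatrix},\qquad X=\frac{2I_5+I_4}{3}.
\end{equation}
Its upper $2\times2$ block is nondegenerate and already has a positive direction. The Schur complement of that block cannot then be positive, which means
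\begin{equation}
X\le8I_4-I_4^2-8 .
\label{schur}
\end{equation}
With the measure $U\,d^3r/I$, the functions $1$ and $U-1$ are orthogonal and have squared norm $1/2$. Bessel's inequality for $U^2$ gives $I_5\ge2+2(I_4-1)^2$. Inserting this in Eq.~(\ref{schur}) yields $7I_4^2-31I_4+32\le0$, and so $I_4<2.8$.

Take now $g=U+2Z$, for which $B(g,g)=7I$ and $\zeta\equiv-Lg=U^2+4U$. The form $B$ is nonpositive on the $B$-orthogonal complement of $g$. Using the Schwarz inequality twice, we obtain for any real $f$
\begin{equation}
B(f,f)\le\frac{(f,\zeta)^2}{7I}\le(f,k^{-1}f)\,\frac{\|\zeta\|_2\,\|\nabla\zeta\|_2}{7I}.
\end{equation}
By Eqs.~(\ref{moments}) and (\ref{schur}),
\begin{equation}
\frac{\|\zeta\|_2^2}{I}=I_4+16<18.8,\qquad
\frac{\|\nabla\zeta\|_2^2}{I}=2X+6I_4\le22I_4-2I_4^2-16<29.92 .
\end{equation}
Thus $w\le\sqrt{18.8\times29.92}/7<3.39$, as claimed.

Equations (\ref{tc}) and (\ref{tstar}) give our third result. Sufficiently close to the spinodal,
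\begin{equation}
T_c>1.26\,T^* .
\label{gap}
\end{equation}
The published value of $E$ is the only numerical input. If it is replaced by the analytic bound $E>39.7$, the factor becomes 1.15.

To prove that the crossover is then of first order, we show that a time-dependent minimizer coexists with $U$ at $T_c$. Fix $\eta>0$ so small that $\beta_c<2\pi/w$, and take least-action solutions $u_j$ with periods $\beta_j$ decreasing to $\beta_c$. Since ${\cal K}$ is continuous and ${\cal K}/v^2\to\eta$ at large $v$, the ratio of the brackets in Eq.~(\ref{Qn}) for $\beta_j$ and $\beta_c$ tends uniformly to one. Rescaled to period $\beta_c$, the $u_j$ are thus a minimizing sequence. After translations, a subsequence converges in the norm $Q$, and hence in $L^3$, to a minimizer $u_c$.

Suppose that $u_c$ were static, so that $u_c=U$. Write $u_j=\bar u_j+\tilde u_j$, where $\bar u_j$ is the time average. Then $\tilde u_j\ne0$, because $\beta_j>\beta_c$. Multiplying the equation of motion by $\tilde u_j$ gives $Q[\tilde u_j]=\int(2\bar u_j+\tilde u_j)\tilde u_j^2$. Therefore, with all forms evaluated on $\tilde u_j$,
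\begin{equation}
\left(1-\frac{w\beta_j}{2\pi}\right)D\le Q-2\int U\tilde u_j^2=o(Q).
\end{equation}
It follows that $D=o(Q)$, and H\"older's inequality gives $N\le(\beta_j/2\pi)^{2/3}A^{1/3}D^{2/3}=o(Q)$. Then $Q\le2N\max U+o(Q)=o(Q)$, a contradiction.

The dominant solution thus jumps at $T_c$, and $W[u_c]>0$. Use $u_c$, stretched in time, as a trial function for $\beta$ slightly above $\beta_c$. Since ${\cal K}(v)-\eta v^2$ is nondecreasing, this gives $s(\beta)/\beta\le E-c\,(\beta-\beta_c)$ with some $c>0$. The exponent $S(T)$ leaves the Arrhenius curve with a kink.

These results bear on the homogeneous cavitation pressure $P_h$. For an experimental volume times observation time $(Vt)_e$, it is fixed by
\begin{equation}
S=S_e\equiv\ln\left[J_0(Vt)_e\right].
\label{ph}
\end{equation}
With perfect fluids, this equation always has a solution $P_h>P_{sp}$ at $T=0$, so there is always a quantum plateau. If $s_1G>S_e$, however, Eqs.~(\ref{lower}) and (\ref{ph}) force $\Delta\Omega/T=S_e$. Cavitation then remains thermally activated, with $P_h-P_{sp}\propto(S_eT)^{2/3}$, and the plateau is absent. The two choices made in Ref.~\cite{jez} correspond to $S_e\simeq20.7$ and $43.7$, for which it suffices that $G>0.57$ and $G>1.2$, respectively. For mixtures, this turns the possibility raised in Ref.~\cite{cbm} into a criterion on static quantities. We have not evaluated $G$ for a particular functional, nor recomputed the curves of Ref.~\cite{jez} at a finite distance from the spinodal.

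The passage from the liquid to the action (\ref{action}) rests on power counting, and this sets the scope of the results. Quartic terms, higher gradients, dynamical corrections to the cubic vertex and the coupling to the stiff mode are in general of the same order as the inertia. The $\sqrt\eta$ terms in Eq.~(\ref{zero}) are therefore not the complete corrections for the real liquid. The limiting upper bounds on $S$ are unaffected, since the trial functions, with $R\sim\eta^{1/4}$, have a diverging physical size and a vanishing amplitude. The lower bounds cover the paths described by the expansion. A path of atomic size, if it had a smaller action, would raise $T_c$ and strengthen Eq.~(\ref{gap}). Finally, as in Ref.~\cite{jez}, we have dealt only with the semiclassical exponent, which requires $S\gg1$.

In conclusion, the Fermi-liquid motion of the dissolved $^3$He governs quantum cavitation close to the spinodal. Within the long-wavelength theory, the tunnelling exponent stays finite when the barrier disappears, and the crossover temperature is proportional to the barrier height. The crossover is of first order there, so it cannot be located from the small oscillations of the critical bubble.

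\begin{thebibliography}{99}
\bibitem{exp} S. Balibar, C. Guthmann, H. Lambar\'e, P. Roche, E. Rolley and H. J. Maris, J. Low Temp. Phys. {\bf 101}, 271 (1995); H. Lambar\'e {\it et al.}, Eur. Phys. J. B {\bf 2}, 381 (1998).
\bibitem{pure} H. J. Maris, J. Low Temp. Phys. {\bf 98}, 403 (1995); M. Guilleumas, M. Barranco, D. M. Jezek, R. J. Lombard and M. Pi, Phys. Rev. B {\bf 54}, 16135 (1996).
\bibitem{jez} D. M. Jezek, M. Guilleumas, M. Pi and M. Barranco, Europhys. Lett. {\bf 38}, 601 (1997), arXiv:cond-mat/9609053.
\bibitem{rev} M. Barranco {\it et al.}, arXiv:cond-mat/9907337.
\bibitem{lk} I. M. Lifshitz and Yu. Kagan, Sov. Phys. JETP {\bf 35}, 206 (1972).
\bibitem{visc} D. M. Jezek, M. Pi and M. Barranco, Phys. Rev. B {\bf 60}, 3048 (1999).
\bibitem{bdo} S. N. Burmistrov, L. B. Dubovskii and Y. Okuda, arXiv:cond-mat/0402287. Our $E$ is the constant $f_0$ of their Sec.~4.
\bibitem{cbm} F. Caupin, S. Balibar and H. J. Maris, arXiv:cond-mat/0109355.
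\bibitem{sm} D. Solenov and D. Mozyrsky, arXiv:0712.0557; arXiv:0810.3061, in particular Eq.~(5.3).
\bibitem{hertz} J. A. Hertz, Phys. Rev. B {\bf 14}, 1165 (1976).
\bibitem{hmt} S. Habib, E. Mottola and P. Tinyakov, arXiv:hep-ph/9608327; see also A. N. Kuznetsov and P. G. Tinyakov, arXiv:hep-ph/9704242.
\bibitem{chu} E. M. Chudnovsky, Phys. Rev. A {\bf 46}, 8011 (1992).
\bibitem{bp} G. Baym and C. Pethick, {\it Landau Fermi-Liquid Theory} (Wiley, New York, 1991), Chaps. 1 and 2.
\bibitem{cl} A. O. Caldeira and A. J. Leggett, Ann. Phys. (N.Y.) {\bf 149}, 374 (1983).
\bibitem{bl} H. Brezis and E. Lieb, Proc. Amer. Math. Soc. {\bf 88}, 486 (1983).
\bibitem{kwong} M. K. Kwong, Arch. Rational Mech. Anal. {\bf 105}, 243 (1989).
\bibitem{beck1} W. Beckner, Ann. of Math. {\bf 102}, 159 (1975).
\bibitem{nas} Sh. M. Nasibov, Sov. Math. Dokl. {\bf 40}, 110 (1990).
\bibitem{beck2} W. Beckner, Ann. of Math. {\bf 138}, 213 (1993). This is the dual form of the sharp Hardy-Littlewood-Sobolev inequality of E. H. Lieb, Ann. of Math. {\bf 118}, 349 (1983).
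\bibitem{wein} M. I. Weinstein, SIAM J. Math. Anal. {\bf 16}, 472 (1985).
\end{thebibliography}
\end{document}
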